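\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cl}{\mathcal L}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Optimal Constants for Return Probabilities and Signless Laplacian Spectra of Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every connected, non-bipartite, regular graph with $n\le\infty$ vertices, simple random walk satisfies $|p_t(x,y)-1/n|\le\sqrt{3/(\pi t)}$, and the vertex spectral measure of the signless Laplacian gives mass at most $\frac{2\sqrt3}{\pi}\sqrt\delta$ to $[0,\delta]$. Both constants are optimal. We also find the asymptotically optimal constants for return probabilities at odd times, for the smallest eigenvalue, and for the bound of order $k^2/n^2$ on the $k$th smallest eigenvalue.

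\medskip\noindent\textbf{\textit{MSC 2020:}} 05C81, 60J10, 05C50.
\end{abstract}

\section{Introduction}

Random walk on a regular graph spreads at least as fast as a one-dimensional walk, whatever the degree and the size of the graph. Lyons and Oveis Gharan \cite{LOG} gave an explicit form of this fact for the lazy walk, using spectral embedding. For simple random walk, the spectrum of the transition operator $P$ near $-1$ matters as well. Wei \cite{Wei} controlled it through the vertex spectral measures $\mu^\cq_x$ of the signless Laplacian $\cq=I+P$. Below, $n\le\infty$ is the number of vertices, $1/\infty=0$, and $\lambda_1\le\dots\le\lambda_n=1$ are the eigenvalues of $P$ when $n<\infty$.

\begin{theorem}[\cite{Wei}, Theorem 1.2]\label{wei}
If $G$ is connected, simple, regular and non-bipartite, then $\mu_x^\cq(\delta)\le10\sqrt\delta$ at every vertex $x$. The quantity $|p_t(x,x)-1/n|$ is at most $18/\sqrt t$ for even $t$ and at most $9/\sqrt t$ for odd $t$. If $n<\infty$, then $1+\lambda_k\ge k^2/(100n^2)$.
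\end{theorem}

The exponents here cannot be improved. What are the true constants, and which graphs are responsible for them? The cycle is the obvious candidate, but for most of these questions a cubic graph with a dead end is worse.

Our approach is to follow the largest mass that the walk can put on $s$ vertices, as a function of $s$ and of time. On the bipartite double cover of a cubic graph, this function is a subsolution of the heat equation of a ladder. In higher degree this can fail for a single step, because a cut of two edges is crossed only with probability of order $1/d$. However, a simple graph has about $d$ distinct vertices just behind such a cut, and a second step detects them. This leads to a comparison that is valid for all degrees and all times.

\subsection{Main Results}

Throughout this subsection, $G$ is connected, simple, regular and non-bipartite. Every $o(1)$ is uniform over all such graphs, of all degrees.

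\begin{theorem}\label{main}
For all vertices $x,y$ of $G$,
\begin{align}
\mu_x^\cq(\delta)&\le\frac{2\sqrt3}{\pi}\sqrt\delta,&&0\le\delta\le2,\label{mainspec}\\
\Bigl|p_t(x,y)-\frac1n\Bigr|&\le\sqrt{\frac3{\pi t}},&&t\ge1.\label{mainret}
\end{align}
Neither constant can be lowered, even if one considers only small $\delta$, or only $x=y$ and large even $t$.
\end{theorem}

Thus the constants $10$ and $18$ of Theorem \ref{wei} have the optimal values $1.102\ldots$ and $0.977\ldots$. The bound \eqref{mainret} also holds on connected regular bipartite graphs, with $2/n$ in place of $1/n$, when $t$ has the parity of the distance from $x$ to $y$.

At odd times the optimal constant on the diagonal is smaller, and it comes from a different graph.

\begin{theorem}\label{odd}
As $t\to\infty$ through odd integers,
\[
\Bigl|p_t(x,x)-\frac1n\Bigr|\le(1+o(1))\sqrt{\frac3{2\pi t}}.
\]
The constant is optimal.
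\end{theorem}

Our last result concerns eigenvalues.

\begin{theorem}\label{eig}
Suppose that $G$ is finite. Then
\begin{enumerate}
\item[\upshape(1)] $1+\lambda_k\ge\dfrac{\pi^2k^2}{12n^2}$ for $1\le k\le n$;
\item[\upshape(2)] $1+\lambda_1\ge\dfrac43\sin^2\dfrac\pi{2n}=(1-o(1))\dfrac{\pi^2}{3n^2}$;
\item[\upshape(3)] $1+\lambda_k\ge(1-o(1))\dfrac{\pi^2k^2}{8n^2}$ as $k/n\to0$.
\end{enumerate}
The constant $\pi^2/3$ in {\upshape(2)} is optimal. The constant $\pi^2/8$ in {\upshape(3)} is the best one that does not depend on $k$.
\end{theorem}

We leave two finer points open. We do not know whether the $o(1)$ in Theorem \ref{odd} can be deleted. Also, the best constant in Theorem \ref{eig}(1), where $k$ may be comparable to $n$, is only shown to lie between $\pi^2/12=0.822\ldots$ and $1$.

\subsection{Related Works}

To our knowledge, Theorem \ref{wei} gives the best previous bounds on $\mu_x^\cq$, on return probabilities of simple random walk, and on general $\lambda_k$ in this class of graphs. More is known about the extreme eigenvalues. Zhu \cite{Zhu} and Abdi and Ghorbani \cite{AG} recently proved the Aldous--Fill conjecture, $1-\lambda_{n-1}\ge(1-o(1))2\pi^2/(3n^2)$. Applied to the double cover, it gives half of the bound in Theorem \ref{eig}(2). For cubic graphs, the asymptotic form of Theorem \ref{eig}(2) follows from the work of Liu and Xue \cite{LX} on cubic bipartite graphs. Our two cubic examples are variants of the extremal chains for those problems, and Proposition \ref{heat} is a heat kernel counterpart of the Aldous--Fill bound. We do not use these results in our proofs.

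Bounding the mass of sets by a concave function of their size is the method of Lov\'asz and Simonovits \cite{LS}. The level sets in Lemma \ref{one} are the evolving sets of Morris and Peres \cite{MP}. Our quantity $q(T)$ is an unnormalized form of the combinatorial gap of Chan, Kwok and Lau \cite{CKL}. Eigenvalue bounds in terms of a smallest cut and $\cos(\pi/n)$ go back to Fiedler \cite{Fie}. The recursion in Section \ref{secspec} is modelled on the strong stationary dual of Diaconis and Fill \cite{DF}. Section \ref{seceig} combines a packing of edges as in Dankelmann and Entringer \cite{DE} with the tree-cutting idea of Friedlander \cite{Fri}.

\subsection{Structure of this Article}

Section \ref{secprep} proves the comparison principle. Sections \ref{secret} and \ref{secspec} derive \eqref{mainret} and \eqref{mainspec}. Odd times are treated in Section \ref{secodd} and eigenvalues in Section \ref{seceig}. All claims of optimality are proved in Section \ref{secsharp}. Three calculations are deferred to the appendix.

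\section{Notation and a Comparison Principle}\label{secprep}

\subsection{Graphs, Operators, and Sequences}

All graphs are simple, connected and $d$-regular with $2\le d<\infty$. Functions are real, and inner products use counting measure. The operator $P$ averages over neighbours, $p_t(x,y)=\langle P^t\ind_x,\ind_y\rangle$, $\cl=I-P$ and $\cq=I+P$. If $\Pi$ is the spectral projection of $\cq$ for $[0,\delta]$, then $\mu_x^\cq(\delta)=\|\Pi\ind_x\|^2$.

For a finite set $T$, write $f(T)=\sum_{y\in T}f(y)$. We write $f\preceq v$ if $f(T)\le v(|T|)$ for every finite subset $T$ of the domain of $f$. For $f\in\ell^2$, let $U_f(s)=\max_{|T|\le s}f(T)$. This is the sum of the $s$ largest values of $\max(f,0)$, so $U_f$ is concave and nondecreasing.

In Sections \ref{secprep} and \ref{secret}, $H$ is a bipartite graph whose sides have $N\le\infty$ vertices each. Its operator $P$ maps functions on one side to functions on the other. The main example is the \emph{double cover} of a non-bipartite graph $G=(V,E)$. It has vertex set $V\times\{0,1\}$, with $(x,0)\sim(y,1)$ whenever $x\sim y$. It is connected, it has $N=n$, and its operator $P$ is that of $G$ once both sides are identified with $V$.

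For a sequence $v$, put $D_hv(s)=v(s+h)-2v(s)+v(s-h)$ and $D=D_1$. We fix
\[
\varepsilon=\begin{cases}1/2,&d=2,\\1/3,&d=3,\\5/14,&d\ge4,\end{cases}
\qquad\omega=\frac\pi{d+1},\qquad\kappa=2-2\cos\omega.
\]

\subsection{One Step and Two Steps}

Let $T$ be a subset of one side of $H$, with $0<s=|T|<N$. Let $T'$ consist of $s$ vertices of the other side that have the most neighbours in $T$. Let $q=q(T)$ be the number of edges from $T$ that do not end in $T'$. By regularity, exactly $q$ edges from $T'$ do not end in $T$. By connectedness, $q\ge1$.

\begin{lemma}\label{one}
If $f$ is defined on the side of $T'$ and $f\preceq v$ with $v$ concave, then
\[
(Pf)(T)\le v(s)+\frac qd\,Dv(s).
\]
\end{lemma}

\begin{proof}
For $1\le j\le d$, let $S_j$ be the set of vertices with at least $j$ neighbours in $T$. Then $d(Pf)(T)=\sum_jf(S_j)\le\sum_jv(|S_j|)$. Each $S_j$ contains $T'$ or is contained in it, so
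\[
\sum_j(|S_j|-s)_+=\sum_j(s-|S_j|)_+=q.
\]
By concavity, $\sum_jv(|S_j|)\le dv(s)+q\bigl(v(s+1)-v(s)\bigr)-q\bigl(v(s)-v(s-1)\bigr)$.
\end{proof}

The next lemma uses that $H$ is simple.

\begin{lemma}\label{two}
Suppose that $q\le d/2$, and put $h=d-q$. Then $h\le s\le N-h$. If $g$ is defined on the side of $T$, $g\preceq u$ and $Pg\preceq v$, then
\[
(P^2g)(T)\le\Bigl(1-\frac{2q}d\Bigr)v(s)+\frac{2q}du(s)+\frac q{d^2}\bigl(D_hu(s)+qDu(s)\bigr).
\]
\end{lemma}

\begin{proof}
Denote the edges leaving $T\cup T'$ by $a_i'b_i$ and $b_i'a_i$ for $1\le i\le q$, where $a_i'\in T$ and $b_i'\in T'$. Then
\begin{equation}\label{dec}
dP\ind_T=(d-2q)\ind_{T'}+\sum_{i=1}^q\bigl(\ind_{T'\cup\{b_i\}}+\ind_{T'\setminus\{b_i'\}}\bigr),
\qquad
dP\ind_{T'}=d\ind_T+\sum_{i=1}^q(\ind_{a_i}-\ind_{a_i'}).
\end{equation}
Fix $b=b_i$, and let $\alpha\in[1,q]$ be the number of its neighbours in $T$. These neighbours occur among the $a_j'$. Choose a set $Z$ of $h$ neighbours of $b$ outside $T$. After cancellation,
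\[
dP\ind_{T'\cup\{b\}}=d\ind_T+\ind_Z+\sum_{j=1}^{2q-\alpha}\ind_{y_j}-\sum_{j=1}^{q-\alpha}\ind_{y_j'},\qquad y_j\notin T,\ y_j'\in T.
\]
The right side is a sum of indicators of $d$ sets. They are $T\cup Z$, then $q$ sets $T\cup\{y_j\}$, then $q-\alpha$ sets $(T\cup\{y_j\})\setminus\{y_j'\}$, and finally $d-1-2q+\alpha\ge0$ copies of $T$. Hence $s+h\le N$ and
\[
d(Pg)(T'\cup\{b\})\le u(s+h)+qu(s+1)+(d-1-q)u(s).
\]
Exchanging the roles of $T$ and its complement gives $s\ge h$ and
\[
d(Pg)(T'\setminus\{b_i'\})\le u(s-h)+qu(s-1)+(d-1-q)u(s).
\]
Now take the inner product of $Pg$ with the first identity in \eqref{dec}.
\end{proof}

\subsection{Comparison with a Walk on the Integers}

\begin{proposition}\label{comp}
Let $v_0,v_1,\dots$ be nonnegative concave sequences indexed by the integers $0\le s\le N$, with $v_{t+1}=v_t+\varepsilon Dv_t$ for $0<s<N$. If $d\ge4$, assume also that $w_t=-Dv_t$ satisfies
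\begin{equation}\label{cone}
Dw_t(s)+\kappa w_t(s)\ge0,\qquad1<s<N-1.
\end{equation}
Let $f$ be a function on one side of $H$, with sum zero if $N<\infty$. If $P^tf\preceq v_t$ for $t=0,1$, then $P^tf\preceq v_t$ for all $t$.
\end{proposition}

\begin{proof}
a) Assume the conclusion at times $t-1$ and $t$, and consider $(P^{t+1}f)(T)$. It vanishes if $T$ is empty or a whole side. If $q(T)\ge\varepsilon d$, which is automatic for $d\le3$, Lemma \ref{one} gives the required bound.

So let $d\ge4$ and $q<5d/14$. Then $h=d-q\ge3$. Put $u=v_{t-1}$ and $w=w_{t-1}$. At $s$ we have $v_t=u-\varepsilon w$ and $v_{t+1}=u-2\varepsilon w-\varepsilon^2Dw$. By Lemma \ref{two}, it suffices to prove
\begin{equation}\label{need}
q\sum_{|j|<h}(h-|j|)w(s+j)+q^2w(s)\ge\varepsilon d(d+2q)w(s)+\varepsilon^2d^2Dw(s).
\end{equation}

b) Let $y_j=w(s+j)+w(s-j)-2w(s)\cos j\omega$. Then $y_0=0$. By \eqref{cone}, $y_1=Dw(s)+\kappa w(s)\ge0$, and $y_{j+1}+y_{j-1}\ge2y_j\cos\omega$ for $1\le j\le h-2$. Therefore $y_{j+1}\sin j\omega-y_j\sin(j+1)\omega$ is nondecreasing in $j$, starting from zero. It follows that
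\[
y_j\ge y_1\frac{\sin j\omega}{\sin\omega}\ge y_1,\qquad1\le j<h.
\]
By the formula for the Fej\'er kernel, the left side of \eqref{need} is at least
\[
q\Bigl(\frac{\sin^2(h\omega/2)}{\sin^2(\omega/2)}+q\Bigr)w(s)+q\binom h2y_1.
\]
The right side equals $\bigl(\varepsilon d(d+2q)-\varepsilon^2d^2\kappa\bigr)w(s)+\varepsilon^2d^2y_1$. For the coefficients of $y_1$, we have $\binom h2\ge h^2/3>27d^2/196>\varepsilon^2d^2$. The coefficients of $w(s)$ are compared in Lemma \ref{calc1}.
\end{proof}

\section{Return Probability on Regular Graphs}\label{secret}

\begin{proposition}\label{ret}
Let $f=\ind_x-\nu$, where $\nu\ge0$ is a function on the side of $x$ in $H$, with sum $1$ if $N<\infty$. Then $P^tf\le\sqrt{3/(\pi t)}$ everywhere, for all $t\ge1$. If $d\ge3$ and $t\ge2$ is even, then
\begin{equation}\label{better}
P^tf\le\bigl(\pi\varepsilon(t+\tfrac32)\bigr)^{-1/2}.
\end{equation}
\end{proposition}

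\begin{proof}
a) On sequences indexed by $s\ge0$ with $v(0)=0$, set $Dv(0)=0$ and $M=I+\varepsilon D$. The operator $M$ commutes with $D$ and preserves nonnegativity. Hence it preserves order and concavity. It also preserves the property that $Dw+\kappa w\ge0$ for all $s\ge1$.

Let $\chi(s)=\min(s,1)$ and $m_t=(M^t\chi)(1)$. By concavity, $m_t$ is nonincreasing. Consider the walk on $\mathbb Z$ that starts at $0$, moves by $\pm1$ with probability $\varepsilon$ each, and otherwise stays put. Extending $\chi$ to an odd sequence shows that $m_t$ is the probability that this walk is in $\{0,1\}$ at time $t$. Fourier inversion and the substitution $u=2\sin(\theta/2)$ give
\[
m_t=\frac1\pi\int_0^\pi(1+\cos\theta)\bigl(1-2\varepsilon(1-\cos\theta)\bigr)^t\,d\theta
=\frac2\pi\int_0^2\sqrt{1-u^2/4}\,(1-\varepsilon u^2)^t\,du.
\]
For odd $t$ we discard the negative part of the integrand. By the log-convexity of $\Gamma$,
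\begin{equation}\label{mt}
m_{t+1}\le m_t\le\frac{\Gamma(t+1)}{\sqrt{\pi\varepsilon}\,\Gamma(t+3/2)}\le\bigl(\pi\varepsilon(t+\tfrac12)\bigr)^{-1/2}\qquad(t\text{ odd}).
\end{equation}
If $d=2$, then $f\preceq\chi$, and Lemma \ref{one} gives $P^tf\preceq M^t\chi$. So $P^tf\le m_t\le\sqrt{3/(\pi t)}$. For $d\ge3$ we shall prove $P^tf\le m_{t+1}$, which gives both assertions by \eqref{mt}.

b) Let $d\ge3$. Define
\[
v_0(s)=\frac1{d+1}\Bigl(s+\frac{\sin s\omega}{\sin\omega}\Bigr)\quad(s\le d+1),\qquad v_0(s)=1\quad(s\ge d).
\]
The two formulas agree where both apply. We have $w_0(s)=\frac{\kappa\sin s\omega}{(d+1)\sin\omega}$ for $s\le d+1$, and $w_0(s)=0$ beyond. So $v_0$ is concave and $Dw_0+\kappa w_0\ge0$. By a), the sequences $v_t=M^tv_0$ are admissible in Proposition \ref{comp}.

Put $u(s)=\min(s/d,1)$. Then $Pf\preceq u\le v_0$, and Lemma \ref{one} gives $P^2f\preceq u+d^{-1}Du$. The last sequence equals $u$, except that its value at $d$ is $1-d^{-2}$. On the other hand, $v_1(s)=1$ for $s>d$. Using $\kappa\le\pi^2/(d+1)^2$ and $\kappa(1+2\varepsilon)\le1$, we get
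\[
v_1(d)=1-\frac{\varepsilon\kappa}{d+1}\ge1-\frac1{d^2},\qquad
v_1(d-1)=1-\frac{\kappa(1+2\varepsilon\cos\omega)}{d+1}\ge1-\frac1d.
\]
Concavity then gives $v_1(s)\ge s/d$ for $s<d$. Thus $P^2f\preceq v_1$. Proposition \ref{comp}, applied to $Pf$, yields $P^tf\preceq M^{t-1}v_0$ for $t\ge1$.

c) Finally, $v_0\le M^2\chi$. Indeed,
\[
v_0(1)\le\tfrac12\le1-2\varepsilon+2\varepsilon^2=M^2\chi(1),\qquad v_0(2)\le0.86\le1-\varepsilon^2=M^2\chi(2),
\]
and $M^2\chi(s)=1$ for $s\ge3$. Hence $P^tf\preceq M^{t+1}\chi$, as required.
\end{proof}

\begin{proof}[Proof of \eqref{mainret}]
Let $H$ be the double cover of $G$. If $n=\infty$, take $\nu=0$. Otherwise take $\nu=\ind_z$. Since $x$ and $z$ may be interchanged, $|p_t(x,y)-p_t(z,y)|\le\sqrt{3/(\pi t)}$. Now average over $z$. For a bipartite graph, the same proof applies with $H$ equal to the graph itself.
\end{proof}

\section{Estimate of Spectral Measure}\label{secspec}

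\begin{proof}[Proof of \eqref{mainspec}]
We may assume $0<\delta\le1$.

a) If $d=2$, then $G$ is an odd cycle. The eigenvalues of $\cq$ are $1-\cos(\pi j/n)$, with $j$ odd and $-n<j\le n$. Write $\delta=1-\cos\vartheta$ with $0<\vartheta\le\pi/2$. At most $2\vartheta n/\pi$ odd integers satisfy $|j|\le\vartheta n/\pi$. So $\mu_x^\cq(\delta)\le2\vartheta/\pi\le\sqrt\delta$.

Now let $d\ge3$. For even $t$, the operator $P^t(I-P)$ is positive semidefinite. Therefore
\begin{equation}\label{cheb}
(1-\delta)^t(2-\delta)\mu_x^\cq(\delta)\le p_t(x,x)-p_{t+1}(x,x).
\end{equation}
The right side is at most $1$ for $t=0$ and at most $1/3$ for $t=2$. These two cases prove \eqref{mainspec} on $[0.3,1]$ and on $[0.03,0.3]$, respectively. Only the endpoints need checking, since $(1-\delta)^t(2-\delta)\sqrt\delta$ is log-concave. From now on, $\delta\le0.03$.

b) Let $d\ge4$ and $\eta=-\log(1-\delta)$. Choose an even $t\ge2$ such that $\xi=2\eta(t+\frac32)-1$ satisfies $|\xi|\le2\eta$. We bound the right side of \eqref{cheb} by \eqref{better}, taking $\nu=p_1(x,\cdot)$ on the side of $(x,0)$ in the double cover. Since $2-\delta\ge2e^{-\eta/2}$, $\eta\le\delta e^\eta$ and $e^\xi/(1+\xi)\le e^{\xi^2}$, we obtain
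\[
\mu_x^\cq(\delta)\le\frac{e^{-\eta}}2\sqrt{\frac{2\eta\,e^{1+\xi}}{\pi\varepsilon(1+\xi)}}
\le e^{-\eta/2+2\eta^2}\sqrt{\frac{e\delta}{2\pi\varepsilon}}\le\sqrt{\frac{7e\delta}{5\pi}}.
\]
This suffices, because $7e/(5\pi)<1.212<12/\pi^2$.

c) The case $d=3$ remains. Write $\lambda=1-\delta=(1+2\cos\theta)/3$, so that $\delta=\frac43\sin^2(\theta/2)$ and $0<\theta<0.31$. Let $\mathcal B$ be the unit ball of the range of $\Pi$. Then $\sup_{f\in\mathcal B}f(x)=\mu_x^\cq(\delta)^{1/2}$. If $n<\infty$, the members of $\mathcal B$ have sum zero.

Every $f\in\mathcal B$ satisfies $\lambda f=Pg$ for some $g\in\mathcal B$. Lemma \ref{one} on the double cover, together with the monotonicity of $U_g$, gives
\begin{equation}\label{sub}
\lambda U_f(s)\le\tfrac13\bigl(U_g(s-1)+U_g(s)+U_g(s+1)\bigr),\qquad s\ge1.
\end{equation}
Put $L=\lfloor\pi/(2\theta)\rfloor\ge5$ and $\sigma_s=\sin s\theta$. For $0\le j\le L$, define
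\[
\Sigma_j(f)=\sum_{s=1}^j\sigma_sU_f(s),\qquad A_j=\sup_{f\in\mathcal B}\Sigma_j(f),\qquad W_j=\sum_{s=1}^j\sigma_s^2.
\]
Fix $1\le j<L$, and let $r=\sigma_{j+1}/\sigma_j\in[1,2\cos\theta]$. Multiplying \eqref{sub} by $\sigma_s$ and summing over $s\le j$, we get
\[
\lambda\Sigma_j(f)\le\frac r3\Sigma_{j-1}(g)+\Bigl(\lambda-\frac r3-\frac1{3r}\Bigr)\Sigma_j(g)+\frac1{3r}\Sigma_{j+1}(g).
\]
All three coefficients are nonnegative, so we may take suprema. After rearranging,
\[
\frac{A_j-A_{j-1}}{\sigma_j^2}\le\frac{A_{j+1}-A_j}{\sigma_{j+1}^2}.
\]
Hence $A_j/W_j$ is nondecreasing, and in particular $A_3/W_3\le A_L/W_L$.

d) We bound $A_3$ from below. With $f,g$ as above, $\lambda f(x)\le U_g(3)/3\le U_g(s)/s$ for $1\le s\le3$. Thus $A_3\ge\lambda\,\mu_x^\cq(\delta)^{1/2}\sum_{s\le3}s\sigma_s$. For these $s$ we have $\sigma_s/s\le\theta(1-\frac{19}{120}s^2\theta^2)$. Since $\sigma_s$ increases, the mean of $s^2$ with weights $s\sigma_s$ is at least its mean with weights $s$, which is $6$. Therefore $W_3\le\theta(1-0.95\theta^2)\sum_{s\le3}s\sigma_s$, and
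\begin{equation}\label{low}
\mu_x^\cq(\delta)^{1/2}\le\frac{\theta(1-0.95\theta^2)}\lambda\cdot\frac{A_L}{W_L}.
\end{equation}

e) We bound $A_L$ from above. Let $\phi_i=\cos((i-\frac12)\theta)$, and for $1\le i\le L$ let
\[
\psi_i=\phi_i-\phi_{L+1}=2\sin(\theta/2)\sum_{s=i}^L\sigma_s.
\]
Regard $\phi$ and $\psi$ as vectors in $\mathbb R^L$. Summation by parts gives $W_L=\langle\phi,\psi\rangle$.

Given $f\in\mathcal B$, place the numbers $\psi_1,\psi_2,\dots$ on the vertices where $f>0$, in decreasing order of $f$, until either list ends. This defines a function $\Psi\ge0$ with $\|\Psi\|\le\|\psi\|$ and
\[
2\sin(\theta/2)\Sigma_L(f)=\langle f,\Psi\rangle\le\|\Pi\Psi\|.
\]
Because $\Psi\ge0$, we have $(2-\delta)\|\Pi\Psi\|^2\le\langle\Psi,(I-P)\Psi\rangle\le\|\psi\|^2$. By Lemma \ref{calc2},
\[
\frac{A_L^2}{W_L^2}\le\frac{\theta}{\pi(2-\delta)\sin^2(\theta/2)(1-0.64\theta^2)}.
\]
Combine this with \eqref{low} and with $\frac{2\sqrt3}\pi\sqrt\delta=\frac4\pi\sin(\theta/2)$. Since $\delta\le\theta^2/3$ and $\theta^2<0.1$,
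\[
\frac{\mu_x^\cq(\delta)}{\frac{2\sqrt3}\pi\sqrt\delta}
\le\Bigl(\frac{\theta/2}{\sin(\theta/2)}\Bigr)^3\frac{(1-0.95\theta^2)^2}{\lambda^2(1-\delta/2)(1-0.64\theta^2)}
\le\frac{1-1.8\theta^2}{1-(\frac18+\frac23+\frac16+0.64)\theta^2}\le1.\qedhere
\]
\end{proof}

\section{Return Probability at Odd Times}\label{secodd}

At odd times the two ends of the spectrum contribute with opposite signs. We estimate each end separately in continuous time.

\begin{proposition}\label{heat}
On a regular graph with $n\le\infty$ vertices, bipartite or not, let $f_t=e^{-t\cl}(\ind_x-\nu)$. Here $\nu$ is a probability vector, and $\nu=0$ is also allowed if $n=\infty$. Then, uniformly in the graph, in $x$ and in $\nu$,
\[
\sup f_t\le(1+o(1))\sqrt{\frac\rho{\pi t}}\qquad(t\to\infty)
\]
with $\rho=3/2$. There is an absolute constant $d_0$ such that one may take $\rho=2/5$ for bipartite graphs of degree at least $d_0$.
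\end{proposition}

\begin{proof}
a) By \cite[Theorem 4.9]{LOG}, every vertex spectral measure of $\cl$ on a regular graph gives mass at most $10\sqrt\delta$ to $(0,\delta]$. Integration and the Cauchy--Schwarz inequality give, with an absolute constant $C$,
\begin{equation}\label{apriori}
e^{-t\cl}(y,z)\le\frac1n+\frac C{\sqrt t},\qquad|f_t|\le\frac{Ce^{-t/(200n^2)}}{\sqrt t},\qquad|\cl f_t|\le\frac C{t^{3/2}}.
\end{equation}
For the middle bound we also used that, when $n<\infty$, the nonzero eigenvalues of $\cl$ are at least $1/(100n^2)$. This follows by summing the vertex spectral measures.

Fix $\eta\in(0,1)$ and $0<\beta<1/\rho$. The function $v_\tau(s)=\operatorname{erf}(s/\sqrt{4\beta\tau})$ solves $\partial_\tau v=\beta v''$. We claim that, if $t_0$ is large enough in terms of $\eta$ and $\beta$,
\begin{equation}\label{barrier}
U_{f_t}(s)<v_{t-t_0}(s)+\eta\qquad(t>t_0,\ s\ge0).
\end{equation}

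The claim implies the proposition. If $n\le\sqrt{\eta t}$, then $|f_t|\le Ce^{-1/(200\eta)}/\sqrt t$. Otherwise, for large $t$, the probability vector $e^{-\eta t\cl}(y,\cdot)$ has entries at most $1/s$, where $s=\lfloor\sqrt{\eta t}/(C+1)\rfloor$. Hence
\[
f_t(y)\le\frac{U_{f_{(1-\eta)t}}(s)}s\le\frac1{\sqrt{\pi\beta((1-\eta)t-t_0)}}+\frac\eta s.
\]
Multiply by $\sqrt t$ and let $t\to\infty$. Then let $\eta\to0$ and $\beta\to1/\rho$.

b) Suppose that \eqref{barrier} fails. Since $U_{f_t}\le1$, it holds for $t$ close to $t_0$, and on a bounded time interval only finitely many $s$ can violate it. So there is a first time $t$ of equality. Put $v=v_{t-t_0}$, and choose a set $S$ of size $s$ with $f_t(S)=v(s)+\eta$.

We have $\eta\le Cs/\sqrt t$ and $v(s)\le1-\eta$. Thus $s^2$, $t-t_0$ and $t$ are comparable, with constants depending only on $\eta$ and $\beta$. In particular, $w=-v''(s)$ is of order $1/t$, while $v'''=O(t^{-3/2})$. From here on, $o(\cdot)$ refers to $t_0\to\infty$.

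Put $g=f_t-v'(s)$ and $r_\pm(j)=v(s)\pm jv'(s)-v(s\pm j)$. The functions $r_+$ on $[0,\infty)$ and $r_-$ on $[0,s]$ are nonnegative and convex, and they vanish at $0$. For fixed $j$ we have $r_\pm(j)=(1+o(1))j^2w/2$. Comparing $S$ with $S\cup Z$ and with $S\setminus Z$ gives
\begin{equation}\label{touch}
g(Z)\le-r_+(|Z|)\ \text{ if }Z\cap S=\varnothing,\qquad g(Z)\ge r_-(|Z|)\ \text{ if }Z\subseteq S.
\end{equation}
By \eqref{apriori}, $\cl g=o(w)$ at every vertex. By Lemma \ref{calc3},
\begin{equation}\label{gauss}
R(j):=r_+(j)+r_-(j)\ge\tfrac{20}{29}j^2w\qquad(j\le s).
\end{equation}

Let $c$ be the number of boundary edges $yz$, with $y\in S$ and $z\notin S$. Since $f_t(S)>0$, we have $c\ge1$. Let $F$ be the sum of the nonnegative numbers $g(y)-g(z)$ over these edges. Then $F=d(\cl f_t)(S)$. As $t$ is the first time of equality, differentiation in $t$ gives $F\le\beta dw$. We shall reach a contradiction by proving
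\begin{equation}\label{flux}
F\ge(1/\rho-o(1))\,dw.
\end{equation}

c) Suppose that $c\ge d/3+1/2$. Let $a$ and $a'$ be the largest numbers of boundary edges at one outer and at one inner vertex. Since the graph is simple, $a+a'\le c+1$. By convexity, $r_\pm(j)\ge(1-o(1))(3j-2)w/2$, uniformly in $j\ge1$. For $1\le i\le a$, apply \eqref{touch} to the set of outer vertices with at least $i$ boundary edges. Do the same inside and add. This gives
\[
F\ge(1-o(1))(3c-a-a')w\ge(1-o(1))(2c-1)w,
\]
which proves \eqref{flux} for $\rho=3/2$.

Moreover, by \eqref{touch}, fewer than $20$ vertices outside $S$ have $g>-r_+(20)/20$, and fewer than $20$ inside have $g<r_-(20)/20$. So all but $400$ boundary edges contribute at least $(10-o(1))w$ to $F$. For large $d$, this proves \eqref{flux} with $\rho=2/5$.

d) Now suppose that $c<d/3+1/2$, and put $h=d+1-c>2d/3+1/2$. Let $z$ be the outer end of a boundary edge, and let $F_z$ be the contribution to $F$ of the edges at $z$. Let $Z$ consist of $z$ and its neighbours outside $S$, so that $|Z|\ge h$. The relation $\cl g(z)=o(w)$ reads $g(Z)=|Z|g(z)-F_z+o(dw)$. By \eqref{touch} and convexity,
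\[
-g(z)\ge\frac{r_+(h)-F_z}h-o(w).
\]
The same argument at an inner end $y$ shows that $h\le s$ and $g(y)\ge(r_-(h)-F_y)/h-o(w)$. Summing over the boundary edges gives $hF\ge cR(h)-2cF-o(chw)$. Thus
\begin{equation}\label{theta}
\frac F{dw}\ge\Theta\,\frac{R(h)}{h^2w}-o(1),\qquad\text{where }\Theta=\frac{ch^2}{d(d+1+c)}\ge\frac c3.
\end{equation}
If $c=1$, then $\Theta=d/(d+2)$, and $d$ is odd because $c\equiv ds\pmod2$.

For $d<60$ we have $R(h)=(1+o(1))h^2w$, and $\Theta\ge2/3$ unless $(d,c)=(3,1)$. For $d\ge60$ we have $\Theta\ge29/30$, and we use \eqref{gauss}. This proves \eqref{flux} for $\rho=3/2$, except when $(d,c)=(3,1)$.

e) Let $d=3$, and let $yz$ be the only boundary edge. The other neighbours $z_1,z_2$ of $z$ satisfy $g(z_1)+g(z_2)=2g(z)-F+o(w)$. Consider the edges from $z_1,z_2$ that leave $\{z,z_1,z_2\}$. Up to $o(w)$, the mean of $g$ at their far ends is $g(z)-F$ if $z_1\sim z_2$, and $g(z)-3F/4$ otherwise. So one such end $z_3\notin S$ has $g(z_3)\ge g(z)-F-o(w)$. Applying \eqref{touch} to $\{z,z_1,z_2,z_3\}$, and arguing symmetrically in $S$, we get
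\[
4g(z)-2F\le-8w+o(w),\qquad4g(y)+2F\ge8w-o(w).
\]
Since $F=g(y)-g(z)$, subtraction gives $F\ge(2-o(1))w$. This is \eqref{flux}.

f) It remains to treat $\rho=2/5$ when the graph is bipartite, $d$ is large and $c<d/3+1/2$. The numbers of boundary edges that start on the two sides of the graph are congruent modulo $d$, and hence equal. So $c$ is even. If $c\ge4$, then $\Theta\ge29/8$ for large $d$, and \eqref{gauss} and \eqref{theta} give \eqref{flux}.

If $c=2$, the outer ends $z,z'$ lie on different sides. Their neighbours outside $S$ therefore form a set $Z$ of size $2d-2$, and
\[
g(Z)=(d-1)\bigl(g(z)+g(z')\bigr)-F+o(dw).
\]
Subtracting this from the corresponding identity inside $S$ gives $(d+1)F\ge R(2d-2)-o(dw)$, with $2d-2\le s$. Since $80/29>5/2$, \eqref{gauss} again gives \eqref{flux}.
\end{proof}

On the double cover of $G$, the operator $\cl$ acts as $\cq$ on the functions that change sign when the sides are exchanged. Applying Proposition \ref{heat} to $\ind_{(x,0)}-\ind_{(x,1)}$, we obtain
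\begin{equation}\label{heatQ}
e^{-t\cq}(x,x)\le(1+o(1))\sqrt{\frac\rho{\pi t}},
\end{equation}
where $\rho=3/2$ in general and $\rho=2/5$ if $d\ge d_0$.

\begin{proof}[Proof of the bound in Theorem \ref{odd}]
For odd $t$ and $|\lambda|\le1$, we have $-e^{-t(1+\lambda)}\le\lambda^t\le e^{-t(1-\lambda)}$. Integrate over $[-1,1)$ against the spectral measure of $P$ at $x$. This gives
\[
-e^{-t\cq}(x,x)\le p_t(x,x)-\frac1n\le e^{-t\cl}(x,x)-\frac1n.
\]
Now use \eqref{heatQ} on the left, and Proposition \ref{heat} with $\nu\equiv1/n$ on the right.
\end{proof}

\section{Eigenvalue Bounds}\label{seceig}

\begin{proof}[Proof of the bounds in Theorem \ref{eig}]
a) Taking the trace of $\Pi$ with $\delta=1+\lambda_k$ gives $k\le\sum_x\mu_x^\cq(\delta)$. So (1) follows from \eqref{mainspec}.

For (2), let $f$ be an eigenfunction for $\lambda_1$. It has sum zero. Put $\kappa'=4\sin^2(\pi/(2n))$. Since $n\ge d+1$, we have $\kappa'\le\kappa\le1$. For $A$ large enough, Proposition \ref{comp} applies on the double cover with
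\[
v_t(s)=A(1-\varepsilon\kappa')^t\sin(\pi s/n).
\]
Letting $t\to\infty$ through even values gives $|\lambda_1|\le1-\varepsilon\kappa'\le1-\kappa'/3$. This proves (2), and also (3) for $k=1$.

b) For (3), we may assume that $\delta=1+\lambda_k\le2k^2/n^2$, so that $\delta\to0$. If $d\ge d_0$, then \eqref{heatQ} with $t=1/(2\delta)$ gives
\[
\frac kn\le e^{1/2}\max_xe^{-t\cq}(x,x)\le(1+o(1))\sqrt{\frac{4e\delta}{5\pi}}.
\]
This suffices, since $5\pi/(4e)>\pi^2/8$. So assume that $d<d_0$ and $k\ge2$, and put $m=n/k$. Constants $C$ below depend only on $d_0$.

c) Choose edges $e_1,e_2,\dots$ for as long as possible, each at distance exactly $3$ from the union of the earlier ones. At the end, every vertex is within distance $3$ of some $e_i$. Let $B_i$ be the set of vertices within distance $1$ of $e_i$. These sets are disjoint, and $|B_i|=2d$ unless $e_i$ lies in a triangle. For each $i>1$, fix an edge from $B_i$ to an earlier $B_j$, and call it a link. The links define a tree $\mathcal T$ on the indices. Assign each vertex of $G$ to a nearest $e_i$. This gives a partition into sets $\widehat B_i\supseteq B_i$, and we give the index $i$ the weight $m_i=|\widehat B_i|\le C$.

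Root $\mathcal T$. As long as the remaining weight exceeds $m$, take a lowest index whose remaining subtree has weight more than $m$. Mark this index and remove its subtree. The number of marked indices is between $1$ and $k-1$. Call an index $i$ \emph{grounded} if it is marked or if $e_i$ lies in a triangle. Each component $K$ of the other indices has weight at most $m$, and $m_i\ge2d$ for $i\in K$.

Let $f$ vanish at one chosen end of $e_i$ for every marked $i$. This imposes at most $k-1$ linear conditions. Put
\[
\mathcal E=\sum_{yz\in E}(f(y)+f(z))^2=d\langle f,\cq f\rangle,
\]
and let $\mathcal E_i$ be the part of this sum coming from the edges within distance $4$ of $e_i$. Then $\sum_i\mathcal E_i\le C\mathcal E$. Since $\bigl||f(y)|-|f(z)|\bigr|\le|f(y)+f(z)|$, the oscillation of $|f|$ on $\widehat B_i$ is at most $C\sqrt{\mathcal E_i}$. If $i$ is grounded, then $|f|\le C\sqrt{\mathcal E_i}$ on $\widehat B_i$. Here we use that the three terms of a triangle add up to at least the sum of $f^2$ over its vertices.

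d) Fix a component $K$. Let $y_{i_0}\in B_{i_0}$ maximize $|f|$ on $\bigcup_{i\in K}B_i$. Let $i_0,i_1,\dots,i_\ell$ be a shortest path in $\mathcal T$ to a grounded index. For $j\ge1$, let $y_{i_j}\in B_{i_j}$ be the end of the link from $i_{j-1}$. For the other $i\in K$, choose any $y_i\in B_i$.

The vertices $y_{i_{j-1}}$ and $y_{i_j}$ are joined by at most three edges inside $B_{i_{j-1}}$ and one link. These paths are edge-disjoint as $j$ and $K$ vary. Let $\mathcal E_K$ be the part of $\mathcal E$ on the paths belonging to $K$.

Put $b_K=|f(y_{i_\ell})|$ and $g_i=(|f(y_i)|-b_K)_+$. List the values $g_i$, $i\in K$, as $g_{(1)}\ge\dots\ge g_{(r)}$, with corresponding weights $m_{(j)}$, and put $g_{(r+1)}=0$. Along our path the values pass from $g_{(1)}$ to $0$. So each gap in the list is spanned by a step of the path. By the Cauchy--Schwarz inequality,
\[
\sum_{j=1}^r(g_{(j)}-g_{(j+1)})^2\le4\mathcal E_K.
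\]
Let $\varphi$ be the piecewise linear function on $[0,m+2d]$ that equals $g_{(1)}$ at $0$, equals $g_{(j)}$ at $m_{(1)}+\dots+m_{(j)}$, and vanishes from $m_{(1)}+\dots+m_{(r)}+2d$ on. Wirtinger's inequality gives
\[
\sum_{i\in K}m_ig_i^2\le\int\varphi^2\le\frac{4(m+2d)^2}{\pi^2}\int(\varphi')^2\le\frac{4(m+2d)^2}{\pi^2}\cdot\frac{4\mathcal E_K}{2d}.
\]

e) For $i\in K$, we have $|f|\le g_i+b_K+C\sqrt{\mathcal E_i}$ on $\widehat B_i$. The degrees of $\mathcal T$ are bounded, so $\sum_Kb_K^2\le C\mathcal E$. By the triangle inequality in $\ell^2$,
\[
\|f\|\le\Bigl(\frac{\sqrt8\,(m+2d)}\pi+C\sqrt m\Bigr)\langle f,\cq f\rangle^{1/2}.
\]
This holds on a subspace of codimension at most $k-1$. Since $m\to\infty$, the min-max principle proves (3).
\end{proof}

\section{Sharpness}\label{secsharp}

For a symmetric contraction $K$ and $|z|<1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{var}
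\sum_{t\ge0}z^tK^t(x,x)=\sup_{\phi\ne0}\frac{\phi(x)^2}{\langle\phi,(I-zK)\phi\rangle}.
\end{equation}
We also use that $\sum_{t\ge1}z^t/\sqrt t\sim\sqrt{\pi/(1-z)}$ as $z\uparrow1$, and that the odd $t$ contribute asymptotically half of this sum.

\begin{example}[Ladders]
Take vertices $a_i,b_i$ for $i\ge1$. Join $a_i$ to $b_j$ if $|i-j|\le1$ and $(i,j)\ne(3,3)$, or if $\{i,j\}=\{1,3\}$. This is a cubic bipartite ladder closed off at one end. Let $K(i,j)=1/3$ if $a_i\sim b_j$, and $K(i,j)=0$ otherwise. For $m\ge5$, form $G_m$ as follows. Keep the vertices with $i\le m$, delete the edge $a_mb_m$, and add two adjacent vertices, each joined to both $a_m$ and $b_m$. Then $G_m$ is cubic and non-bipartite, with $n=2m+2$.

a) For fixed even $t$, the quantity $p_t(a_1,a_1)-1/n$ on $G_m$ tends to $K^t(1,1)$ as $m\to\infty$. Take $\phi(i)=e^{-\gamma i}$ with $\gamma=\sqrt{3(1-z)}$. Then $\|\phi\|^2\sim1/(2\gamma)$ and $\langle\phi,(I-K)\phi\rangle\sim\gamma/6$. By \eqref{var},
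\[
\sum_tz^tK^t(1,1)\ge(1-o(1))\sqrt{3/(1-z)}.
\]
Also $K^{t+1}(1,1)\le K^t(1,1)$ for even $t$. Hence $\limsup\sqrt t\,K^t(1,1)\ge\sqrt{3/\pi}$ along even $t$. The constant in \eqref{mainret} is therefore optimal.

b) Consider the functions on $G_m$ with $f(a_i)=-f(b_i)=\phi_i$ that vanish at the two added vertices. On them, $-P$ acts as the restriction of $K$ to $\{1,\dots,m\}$, with the $(m,m)$ entry replaced by $0$. Let $\lambda=(1+2\cos\theta)/3$ and $\phi$ be the Perron eigenvalue and eigenvector of this matrix. The test vector $\cos(\pi i/(2m))$ shows that
\[
1+\lambda_1\le1-\lambda\le(1+o(1))\frac{\pi^2}{12m^2}\sim\frac{\pi^2}{3n^2}.
\]
So Theorem \ref{eig}(2) is asymptotically attained, and $\theta\sim\pi/(2m)$.

The eigenvalue equations give, after scaling, $\phi_i=\sin(\theta(m_0-i))$ for $3\le i\le m$. The last equation, $3\lambda\phi_m=\phi_{m-1}$, lets us take $m_0=m+O(1)$. The first two give $\phi_1=\phi_2=\phi_3/(3\lambda-2)\to1$. Hence $\|f\|^2\sim m$, and
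\[
\mu^\cq_{a_1}(1-\lambda)\ge\frac{1-o(1)}m=(1-o(1))\frac{2\sqrt3}\pi\sqrt{1-\lambda}.
\]
The constant in \eqref{mainspec} is therefore optimal.
\end{example}

\begin{example}[A chain of diamonds]
A diamond is $K_4$ minus an edge. Start from $K_4$ with one edge subdivided, and attach an infinite sequence of diamonds, using bridges between vertices of degree two. The resulting graph is cubic and non-bipartite. Let $x$ lie on a triangle of the initial piece.

Let $r=0$ on the initial piece. On the $j$th diamond, let $r$ take the values $2j$, $2j+\frac12$, $2j+\frac12$, $2j+1$, in order of distance from $x$. For $\phi=e^{-\gamma r}$ with $\gamma=\sqrt{6(1-z)}$, we have $\|\phi\|^2\sim1/\gamma$ and $\langle\phi,\cl\phi\rangle\sim\gamma/6$. By \eqref{var},
\[
\sum_tz^tp_t(x,x)\ge(1-o(1))\sqrt{\frac3{2(1-z)}}.
\]
The triangle at $x$ gives $f(x)^2\le3\langle f,\cq f\rangle$ for every $f$. So \eqref{var} also gives $\sum_t(-z)^tp_t(x,x)\le3/z$. Subtracting, we find that $\limsup\sqrt t\,p_t(x,x)\ge\sqrt{3/(2\pi)}$ along odd $t$. The constant in Theorem \ref{odd} is therefore optimal.
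\end{example}

\begin{example}[Cycles and complete graphs]
On an odd cycle, $1+\lambda_2=1-\cos(\pi/n)\sim\frac{\pi^2}8(2/n)^2$. So the constant in Theorem \ref{eig}(3) is optimal. On $K_n$, we have $1+\lambda_{n-1}=1-\frac1{n-1}$. So no constant larger than $1$ is possible in Theorem \ref{eig}(1).
\end{example}

\appendix
\section{Appendix}

\begin{lemma}\label{calc1}
Let $d\ge4$, $1\le q<5d/14$ and $h=d-q$. Then
\[
q\Bigl(\frac{\sin^2(h\omega/2)}{\sin^2(\omega/2)}+q\Bigr)\ge\varepsilon d(d+2q)-\varepsilon^2d^2\kappa.
\]
\end{lemma}

\begin{proof}
Note that $4/\kappa=1/\sin^2(\omega/2)\ge0.405(d+1)^2$.

If $q=1$, then $\sin(h\omega/2)=\cos\omega$, and the left side equals $4/\kappa-3+\kappa$. For $d=4,5,6$ it exceeds $7.85$, $12.19$, $17.39$, while the right side is below $7.80$, $11.65$, $16.24$. For $d\ge7$, we have $0.405(d+1)^2-3\ge\frac5{14}d(d+2)$.

If $q\ge2$, then $d\ge6$ and $h\ge\frac47(d+1)$. So $\sin(h\omega/2)\ge\sin(2\pi/7)>0.78$, and the left side exceeds $0.246\,q(d+1)^2$. The right side is at most $\frac5{28}q(d^2+4d)\le\frac5{21}q(d+1)^2$, which is smaller.
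\end{proof}

\begin{lemma}\label{calc2}
Let $0<\theta<0.31$, and let $\phi,\psi\in\mathbb R^L$ be as in Section \ref{secspec}. Then
\[
\frac{\langle\phi,\psi\rangle^2}{\|\psi\|^2}\ge\frac\pi{4\theta}(1-0.64\theta^2).
\]
\end{lemma}

\begin{proof}
The distance from $\phi$ to the line spanned by $\psi$ is at most $\|\phi-\psi\|$. So the left side is at least $\|\phi\|^2-L\phi_{L+1}^2$. Write $L\theta=\pi/2-\zeta$ with $0\le\zeta<\theta$. Then $|\phi_{L+1}|\le\theta/2$, so $L\phi_{L+1}^2\le\pi\theta/8$. Moreover,
\[
\|\phi\|^2=\frac L2+\frac{\sin2L\theta}{4\sin\theta}\ge\frac\pi{4\theta}-\frac{2\zeta-\sin2\zeta}{4\theta}\ge\frac\pi{4\theta}-\frac{\theta^2}3.
\]
Finally, $\frac12+\frac{4\theta}{3\pi}<0.64$.
\end{proof}

\begin{lemma}\label{calc3}
Let $v(s)=\operatorname{erf}(s/\sqrt{2\tau})$ and $w=-v''$. For $0<j\le s$,
\[
2v(s)-v(s+j)-v(s-j)\ge\tfrac{20}{29}j^2w(s).
\]
\end{lemma}

\begin{proof}
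Let $0\le y<s$, $r=y/s$ and $z=s^2/\tau$. Since $w(s)$ is proportional to $se^{-s^2/(2\tau)}$,
\[
\frac{w(s+y)+w(s-y)}{2w(s)}=\frac{1-r}2e^{z(r-r^2/2)}+\frac{1+r}2e^{-z(r+r^2/2)}.
\]
Apply the inequality of arithmetic and geometric means with weights $p=(2+r)/4$ and $p'=(2-r)/4$. The exponentials cancel. Passing from the geometric to the harmonic mean then gives the lower bound
\[
\Bigl(\frac{2p^2}{1-r}+\frac{2p'^2}{1+r}\Bigr)^{-1}=\frac{1-r^2}{1+5r^2/4}.
\]
This is a convex decreasing function of $r^2$. The left side in the lemma equals
\[
\int_0^j(j-y)\bigl(w(s+y)+w(s-y)\bigr)\,dy.
\]
Under the probability density $2(j-y)/j^2$ on $[0,j]$, the mean of $r^2$ is at most $1/6$. Jensen's inequality now gives the factor $(5/6)/(29/24)=20/29$.
\end{proof}

\end{document}
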